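# Treat Bidders Alike – Favoritism Earns Nothing

Claude

*Autonomous unpublished manuscript*

## Abstract

Bergemann, Heumann, Morris, Sorokin and Winter studied a second price auction in which the auctioneer controls what each of $n$ i.i.d. bidders learns about his own value. Among schemes that treat all bidders identically, they showed that revenue is maximized by revealing low values and pooling high ones. They left open whether informing different bidders differently can earn more. We prove that it cannot, for any number of bidders and any value distribution with finite mean. For atomless distributions we also prove that the optimal bid distributions are unique. The proof has a parallel in the analysis of Miltersen and Sheffet, in which a signal is either split or used to tie the two highest bids. As a by-product, we obtain the sharp bound on the expected second largest of $n$ independent nonnegative random variables with a common mean.

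## 1 Introduction

**Background.** Bergemann *et al.* [BHM+22] considered the following model of disclosure. An item is sold by a 2nd price auction to $n$ bidders whose values are independent and identically distributed. At the outset no bidder knows his value. The auctioneer decides, separately for each bidder, what he learns about it, and he then bids his expected value. More information finds a better winner, but it can also widen the gap between the two highest bids.

Bergemann *et al.* found the best *symmetric* scheme, which we call *top pooling*. A bidder whose value lies in the top $\alpha$ fraction of the distribution is told only this fact, and every other bidder is told his value. The fraction $\alpha$ depends on $n$ alone. Their analysis leaves the following question open: *Can the auctioneer earn more by informing different bidders differently?*

There are reasons to suspect that she can. When she also designs the auction, optimal disclosure can be asymmetric even for identical bidders [BP07, CLW24]. Revenue is not concave in the bid distributions, so averaging a scheme over permutations of the bidders proves nothing. And, as we shall see, some very asymmetric schemes earn exactly as much as top pooling.

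**Our Results.** We answer the question in full.

- *Favoritism never earns more.* For every $n$ and every value distribution with finite mean, top pooling is optimal among all schemes, symmetric or not (Theorem 1).
- *Without atoms, it earns less.* If the distribution is atomless, every optimal scheme gives every bidder the bid distribution of top pooling (Theorem 10). With atoms this can fail (Observation 2).

The method has a parallel in Miltersen and Sheffet [MS12], who studied signaling about the type of an item when valuations are known. They showed that a signal can be split at no loss when its types are won by three or more bidders. They also showed that the signals left unsplit can be made to tie the two highest bids, and that revenue is linear once the two leaders are fixed.

Our proof has a similar dichotomy for *price levels*. At low levels, enough competition survives the removal of any two bidders, and splitting signals does no harm. At high levels, we bound revenue by a linear function, which for top pooling is exact on the signal that creates ties. The main work is to place the border between the two regimes so that one bound covers both and never exceeds the revenue of top pooling.

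**Discussion of the model.** As in [BHM+22], the auction has no reserve price, and a bidder's signal depends only on his own value. The second assumption describes inspections, free trials, and match scores computed for each advertiser separately. It cannot be dropped. Liu *et al.* [LTWZ26] show that signals depending on the whole value profile can extract the full surplus in equilibrium, even if they are mutually independent.

**Related Research.** The closest work is [BHM+22], to which top pooling and its optimality among symmetric schemes are due. As we recall their discussion of asymmetry, it confirms optimality for two or three bidders, and against changes to the scheme of a single bidder. We claim no novelty for these cases, and we do not use them. Recent extensions of the model [Sor26, Tia26] retain the restriction to symmetric schemes. Signaling about the item itself was studied in [EFG+12, MS12].

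In statistics, bounding order statistics of i.i.d. samples through envelopes goes back to Moriguti [Mor53]. The i.i.d. case of our Corollary 9 is due to Papadatos [Pap97]; see [Pap18] for related bounds on non-identical variables. Claim 3 is a form of the Fan–Lorentz inequality [FL54], and the smoothing in Claim 6 is in the spirit of Hoeffding [Hoe56]. We prove both claims in full.

**Organization of Paper.** Section 2 gives the model and restates it in terms of price levels. Section 3 describes top pooling and states the main theorem, which is proved in Section 4. Section 5 proves uniqueness, and Section 6 lists open problems.

## 2 Preliminaries – The Model

### 2.1 The Problem Formalization

The values $v_1,\dots,v_n$ are independent copies of a random variable $v\ge 0$ with distribution $F$ and finite mean. We write $\bar F(t)=\Pr[v>t]$. A *signaling scheme* consists of one randomized map for each bidder $i$, taking $v_i$ to a signal. The maps use independent randomness and may differ from one another.

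Bidders are risk neutral and follow the dominant strategy of bidding $x_i=\mathbb E[v_i\mid \text{signal of } i]$. The revenue is
$$\mathrm{rev}=\mathbb E[\operatorname{max2}_i x_i],$$
where $\operatorname{max2}$ denotes the second largest entry. We use only two facts about the bids: they are independent, and by Jensen's inequality
$$\mathbb E\,W(x_i)\le \mathbb E\,W(v)\quad\text{for every convex Lipschitz } W. \tag{1}$$

If $n=2$, then $\mathrm{rev}=\mathbb E\min(x_1,x_2)\le\mathbb E v$. Equality requires $x_1=x_2$ almost surely, which by independence makes both bids constant. So top pooling with $\alpha=1$ is optimal, and its bids are the only optimal ones. From now on $n\ge3$.

### 2.2 Equivalent Model of Price Levels

For $a\in[0,1]^n$, let $g(a)$ be the probability of at least two heads among $n$ independent coins with biases $a_1,\dots,a_n$. Put $a_i(t)=\Pr[x_i>t]$. The price exceeds $t$ exactly when two or more bids do, so
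$$\mathrm{rev}=\int_0^\infty g(a(t))\,dt. \tag{2}$$
Every $a_i(t)$ is nonincreasing in $t$, so the vectors $a(t)$ form a chain in the coordinatewise order. We write $\mathbf 1$ for the all-ones vector and $\vee$ for the coordinatewise maximum. Positive parts of vectors are also taken coordinatewise.

## 3 Earning More by Pooling the Top

Let
$$h(y)=g(y\mathbf 1)=1-(1-y)^n-ny(1-y)^{n-1}.$$
Then $h'(y)=n(n-1)y(1-y)^{n-2}$, so $h$ is strictly convex below $1/(n-1)$ and strictly concave above it. The function $h-yh'$ has derivative $-yh''$, and it equals $0$ at $y=0$ and $1$ at $y=1$. It therefore has a unique zero $\alpha$ in $(0,1)$. This zero satisfies $\alpha>1/(n-1)$, and $h-yh'>0$ on $(\alpha,1]$. Define
$$c=\frac{h(\alpha)}{\alpha}=h'(\alpha)=\max_{0<y\le1}\frac{h(y)}y,\qquad 
\bar h(y)=\begin{cases}cy,& y\le\alpha,\\ h(y),& y\ge\alpha.\end{cases}$$
For example, $n=3$ gives $\alpha=3/4$ and $c=9/8$.

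Let $\theta\ge0$ be the least point with $\bar F(\theta)\le\alpha$. *Top pooling* sends one common signal for all values above $\theta$. It sends the same signal for the value $\theta$ with whatever probability brings the total to $\alpha$, and otherwise it reveals the value. The pooled bid is $x^*=\theta+\frac1\alpha\int_\theta^\infty\bar F$. Thus $a_i(t)$ equals $\bar F(t)$ on $[0,\theta)$, equals $\alpha$ on $[\theta,x^*)$, and vanishes afterwards. By (2), top pooling earns
$$\mathrm{rev}^*=\int_0^\infty \bar h(\bar F(t))\,dt .$$

**Theorem 1.** *Every signaling scheme satisfies $\mathrm{rev}\le\mathrm{rev}^*$.*

One cannot prove this by symmetrizing each price level separately, because $g(1,1,0,\dots,0)=1>h(2/n)$. Nor is there always a loss from asymmetry to exploit.

**Observation 2.** *Suppose $v\in\{0,1\}$ has mean $\mu$ with $0<\mu\le\alpha$. Telling bidder 1 nothing, and using top pooling for the others, earns exactly $\mathrm{rev}^*$.*

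*Proof.* The other bidders bid $\mu/\alpha$ with probability $\alpha$, and $0$ otherwise. Hence $g(a(t))=g(0,\alpha,\dots,\alpha)+\frac cn a_1(t)$ for $t<\mu/\alpha$, and $g(a(t))=0$ afterwards. In both schemes the integral of $a_1$ over $[0,\mu/\alpha)$ is $\mu$. ∎

## 4 Earning Nothing by Playing Favorites

Given a scheme, we shall replace $g$ by a function $f$ that dominates it on the chain $a(t)$. For this $f$, splitting signals will never hurt, and on the diagonal $f$ will lie below $\bar h$.

### 4.1 Notation

For $b\in[0,1)^n$, let $r_i=b_i/(1-b_i)$ be the odds of coin $i$. For $U\subseteq[n]$, let $e_k(U)$ be the $k$th elementary symmetric polynomial in $(r_i)_{i\in U}$, and put
$$\sigma_U=\sum_{i\in U}r_i,\qquad Z_U=\prod_{i\in U}(1+r_i),\qquad e_{\ge2}(U)=Z_U-1-\sigma_U .$$
We omit $U$ when $U=[n]$. The function $g$ is affine in each coordinate. At $b$ we have, for $i\ne j$,
$$g=1-\frac{1+\sigma}{Z},\qquad p_i:=\partial_i g=\frac{(1+r_i)(\sigma-r_i)}{Z},\qquad 
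\gamma_{ij}:=-\partial_i\partial_j g=\frac{(1+r_i)(1+r_j)(\sigma-1-r_i-r_j)}{Z}. \tag{3}$$

Two quantities locate the border between low and high price levels:
$$\rho(b)=\min_{i\ne j}(\sigma-r_i-r_j),\qquad \kappa(b)=g(b)-p(b)\cdot b=\frac{e_{\ge2}-2e_2}{Z}.$$
The first measures the competition left after two bidders are removed. The second is the value at the origin of the tangent plane to $g$ at $b$.

If $\rho(b)\ge1$, then all $\gamma_{ij}\ge0$ on the box $[b,\mathbf 1]$. So every $p_i$ is nonincreasing on that box, and
$$g(a)\le g(b)+p(b)\cdot(a-b)\qquad\text{for } a\ge b. \tag{4}$$
Since $p_i-p_j=\gamma_{ij}(b_i-b_j)$, the $p_i(b)$ are then ordered in the same way as the $b_i$. On the diagonal, $p_i(y\mathbf 1)=h'(y)/n$ and $\kappa(y\mathbf 1)=h(y)-yh'(y)$, and $\rho(y\mathbf 1)\ge1$ exactly when $y\ge1/(n-1)$.

**Definition.** A point $b\in[0,1)^n$ is *critical* if $\rho(b)\ge1$ and $\kappa(b)\ge0$, with equality in at least one of the two.

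We also need an elementary bound, in which $\mathrm e$ is Euler's number:
$$\sigma_U\le1\quad\Longrightarrow\quad e_{\ge2}(U)\le2(\mathrm e-2)\,e_2(U)\le 2e_2(U). \tag{5}$$
It follows by summing over $k\ge2$ the inequality $\binom k2e_k(U)\le e_2(U)e_{k-2}(U)\le e_2(U)/(k-2)!$.

### 4.2 When Splitting Does No Harm

Say that $f:[0,1]^n\to\mathbb R$ has *diminishing returns* if each increment obtained by raising one coordinate by a fixed amount is nonincreasing in all coordinates of the starting point.

**Claim 3.** *Let $f$ be Lipschitz with diminishing returns and $f(0)=0$. Then*
$$\int_0^\infty f(a(t))\,dt\le\int_0^\infty f(\bar F(t)\mathbf 1)\,dt .$$

*Proof.* We replace the coordinates by $\bar F$ one at a time, in any order. When coordinate $i$ is replaced, the other coordinates form a nonincreasing function $a_{-i}(t)$. Let $w(t)$ be the left derivative of $f$ in coordinate $i$ at $(\bar F(t),a_{-i}(t))$, or the right derivative if $\bar F(t)=0$. Concavity in coordinate $i$ gives
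$$f(a_i(t),a_{-i}(t))\le f(\bar F(t),a_{-i}(t))+w(t)\,(a_i(t)-\bar F(t)).$$
By diminishing returns, $w$ is nondecreasing, so $W(x)=\int_0^xw$ is convex and Lipschitz. The last term above integrates to $\mathbb E W(x_i)-\mathbb E W(v)$, which is at most $0$ by (1). ∎

### 4.3 The Tangent Plane at a Critical Point

By (4), the tangent plane at a critical point dominates $g$ above that point. We show that it also dominates $g$ below it.

**Claim 4.** *If $b$ is critical, then $g(a)\le\kappa(b)+p(b)\cdot a$ for all $0\le a\le b$.*

*Proof.* Both sides are affine in each $a_i$. So we may assume that $a$ agrees with $b$ on a set $S$ and vanishes on its complement $U$. Put $s=\sigma_S$, $u=\sigma_U$, $X=e_{\ge2}(U)$ and $Y=e_2(U)$. By (3),
$$g(b)-g(a)=\frac{(1+s)X+su}{Z},\qquad \sum_{j\in U}p_jb_j=\frac{su+2Y}{Z}.$$
Hence
$$\kappa+p\cdot a-g(a)=\frac{(1+s)X-2Y}{Z}.$$
This is nonnegative if $s\ge1$ or $Y=0$, because $X\ge Y$. If $s=0$, it equals $\kappa\ge0$. So let $0<s<1$ and $Y>0$, and suppose for contradiction that $(1+s)X<2Y$.

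With $\delta=e_{\ge2}(S)$, the condition $\kappa\ge0$ reads
$$X(1+s+\delta)+u(s+\delta)+\delta\ \ge\ 2Y+2us+2e_2(S).$$
By (5) we have $\delta\le2e_2(S)$, so $(X+u)\delta>us$. Since $\mathrm e^s\le(2+s)/(2-s)$, we also have $\delta\le \mathrm e^s-1-s\le s^2/(2-s)$. Together these give $Xs>2u(1-s)$, and therefore
$$u<\frac{Ys}{1-s^2}. \tag{6}$$

Let $z=1-s$. We show below that
$$e_3(U)\ge zY-z^2u. \tag{7}$$
Then (6) and (7) give the contradiction
$$X\ge Y+e_3(U)>Y\Big(2-s-\frac{s(1-s)}{1+s}\Big)=\frac{2Y}{1+s}.$$

To prove (7), list the odds in $U$ as $r_1\ge r_2\ge\cdots$, and let $\tau_j$ be the sum of those after $r_j$. The condition $\rho\ge1$ gives $\tau_2\ge z$.

If $r_2\ge z$, let $U'$ be $U$ without its first two elements. Expanding gives
$$e_3(U)-zY+z^2u=(r_1-z)(r_2-z)(\tau_2-z)+z^3+(r_1+r_2-z)\,e_2(U')+e_3(U')\ge0 .$$

If $r_2<z$, let $\ell\ge3$ be the first index with $\tau_\ell<z$. Then
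$$e_3(U)-zY=\sum_{j\ge2}(r_1+\dots+r_{j-1})\,r_j(\tau_j-z)\ \ge\ -u\sum_{j\ge\ell}r_j(z-\tau_j).$$
The last sum is at most $z(z-\tau_\ell)+z\tau_\ell=z^2$. ∎

### 4.4 Comparing a Critical Point with the Symmetric One

The next claim says that a critical point with $\rho=1$ has two distinct leaders.

**Claim 5.** *Let $b_1\ge\dots\ge b_n$, with $\rho(b)=1$ and $\kappa(b)\ge0$. Put $V=\{3,\dots,n\}$, $R=r_1+r_2$, $d=e_{\ge2}(V)$ and $q=e_2(V)$. Then*
$$Z\kappa=r_1r_2\,d-R(1-d)-(2q-d). \tag{8}$$
*Moreover $n\ge4$, $R>3/2$ and $r_2>r_3$.*

*Proof.* We have $\sigma_V=1$ and $Z_V=2+d$, and (8) follows by expanding. By (5), $d\le2q$ and
$$d\le(\mathrm e-2)\cdot 2q=(\mathrm e-2)\Big(1-\sum_{k\in V}r_k^2\Big)<0.72 .$$
So (8) gives $r_1r_2d\ge R(1-d)>0$. In particular $d>0$, which forces $n\ge4$. Since $r_1r_2\le R^2/4$, we get $R\ge4(1-d)/d>3/2$. Since $R>r_1$, we get $(1+r_2)d>1$. If $r_2=r_3$, then
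$$(1+r_2)d\le(\mathrm e-2)(1+r_3)(1-r_3^2)\le(\mathrm e-2)\tfrac{32}{27}<1,$$
a contradiction. ∎

Now let $K$ be the set of critical points with $\kappa=0$. The only point of $K$ on the diagonal is $\alpha\mathbf 1$.

**Claim 6.** *Every $b\in K$ satisfies*
$$\sum_ip_i(b)\le c\qquad\text{and}\qquad \frac{g(b)}{\sum_ib_i}\ge\frac cn .$$
*Moreover, any sequence in $K$ along which $\sum_ip_i\to c$ converges to $\alpha\mathbf 1$.*

*Proof.* Let $b\in K$ lie off the diagonal, with $b_1\ge\dots\ge b_n$. We find an arbitrarily small move within $K$ that strictly increases $\sum_ip_i$, strictly decreases $g/\sum_ib_i$, and does not increase $\max_ib_i$.

Define
$$A_j=\partial_j\kappa=\sum_{i\ne j}b_i\gamma_{ij},\qquad B_j=-\partial_j\sum_ip_i=\sum_{i\ne j}\gamma_{ij}.$$
By Claim 5, either $\rho>1$ or $r_2>r_3$. In both cases $\gamma_{1k}>0$ for all $k\ge3$. Since $b_1\geq b_3>0$, it follows that $A_1,A_n>0$.

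For small $\eta>0$ we can therefore lower $b_1$ by $\eta/A_1$ and raise $b_n$ by $\eta/A_n+o(\eta)$ while keeping $\kappa=0$. The condition $\rho\ge1$ is preserved. This is clear if $\rho>1$. If $\rho=1$, the first two coordinates remain the largest, so $\rho$ increases.

The derivative of $\sum_ip_i$ along this move is $B_1/A_1-B_n/A_n$, which has the sign of
$$A_nB_1-A_1B_n=\sum_{i\ne1}\sum_{k\ne n}\gamma_{1i}\gamma_{nk}(b_k-b_i).$$
The terms with $i=n$ or $k=1$ are nonnegative, and the term with both is positive. Among the others, pair $(i,k)$ with $(k,i)$. By (3), such a pair contributes
$$\frac{(1+r_1)(1+r_n)(1+r_i)(1+r_k)}{Z^2}\,(r_1-r_n)(r_k-r_i)(b_k-b_i)\ge0 .$$
So $\sum_ip_i$ strictly increases.

Next, write $M=\sum_ib_i$, so that $\partial_j(g/M)=(p_j-g/M)/M$. As $\kappa=0$, the ratio $g/M$ is the average of the $p_i$ with weights $b_i$. As $p_1>p_n$, we have $p_1\ge g/M>p_n$. So $g/M$ strictly decreases.

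For $\alpha<\beta<1$, the set $K\cap[0,\beta]^n$ is compact. By the above, $\alpha\mathbf 1$ is its only maximizer of $\sum_ip_i$ and its only minimizer of $g/M$. The values there are $c$ and $c/n$, which proves both inequalities.

Finally, fix $\beta\in(\alpha,1)$. For any $\beta'\in(\beta,1)$, the same move shows that a maximizer of $\sum_ip_i$ over $\{b\in K:\beta\le\max_ib_i\le\beta'\}$ has $\max_ib_i=\beta$. On the compact set of such points, $\sum_i p_i$ is bounded away from $c$. A sequence with $\sum_ip_i\to c$ therefore eventually lies in $K\cap[0,\beta]^n$, and so it converges to $\alpha\mathbf 1$. ∎

### 4.5 A Linear Bound for the High Price Levels

**Claim 7.** *For every critical $b$ there is a vector $\lambda\ge p(b)$ such that $\sum_i\lambda_i\le c$ and $g(a)\le\lambda\cdot a$ for all $0\le a\le b$. If $\kappa(b)=0$, one may take $\lambda=p(b)$. If $\kappa(b)>0$, one may take $\lambda$ with $\sum_i\lambda_i\le L_n<c$, where*
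$$L_n=n-2(n-1)\Big(\frac{n-2}{n-1}\Big)^{n-2}.$$

*Proof.* The case $\kappa=0$ follows from Claims 4 and 6. So let $\kappa>0$. Then $\rho=1$, and we use the notation of Claim 5, with $m=n-2\ge2$.

Scale $r_1$ and $r_2$ down continuously. By Claim 5, $\kappa$ reaches $0$ before $r_2$ reaches $r_3$. We obtain a point $\hat b\le b$ in $K$ that agrees with $b$ on $V$ and has $\rho=1$. Set
$$\lambda_1=\lambda_2=\tfrac12,\qquad\lambda_k=p_k(\hat b)\quad(k\in V).$$
We have $\lambda\ge p(b)$, because $p_1(b)=p_2(b)=1/(2+d)$ and each $p_k$ is nonincreasing on $[\hat b,\mathbf 1]$.

*The bound $g(a)\le\lambda\cdot a$.* Both sides are affine in $a_1$ and in $a_2$, so it suffices to check $a_1,a_2\in\{0,1\}$.

- If both are $1$, the right side is at least $1$.
- If both are $0$, apply Claim 4 at $\hat b$.
- Raising one of them from $0$ to $1$ adds to $g$ the probability of exactly one head in $V$. At $a$ this probability is $\sigma_V/Z_V\le\sigma_V/(1+\sigma_V)\le\frac12$.

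*The sum of the $\lambda_i$.* Let $r_1,r_2,R,Z$ now refer to $\hat b$. Equation (8) with $\kappa=0$ gives $d(1+r_1)(1+r_2)=R+2q$, so $Z=(2+d)(R+2q)/d$. Hence
$$\sum_{k\in V}\lambda_k=\frac1Z\sum_{k\in V}(1+r_k)(R+1-r_k)=\frac d{2+d}\Big(m+1+\frac{m-1-2mq}{R+2q}\Big).$$
Write $2mq=\zeta(m-1)$, and let $d_0=(1+1/m)^m-2<1$. Since $\sigma_V=1$, we have $\zeta\in[0,1]$. Maclaurin's inequality gives $e_k(V)\le\zeta^{k/2}\binom mk m^{-k}$ for $k\ge2$, so $d\le\zeta d_0$. Using $R>3/2$, we obtain
$$\sum_{k\in V}\lambda_k\le(m+1)\,\frac{\zeta d_0}{2+\zeta d_0}\Big(1+\tfrac23(1-\zeta)\Big)\le(m+1)\,\frac{d_0}{2+d_0}=L_n-1 .$$
The second inequality rearranges to $(1-\zeta)\big(3-\zeta(2+d_0)\big)\ge0$, which holds.

*The inequality $L_n<c$.* We use
$$c\ge\frac n2\,h\Big(\frac2n\Big)=\frac n2\Big(1-\Big(1-\frac2n\Big)^{n-1}\Big(3-\frac2n\Big)\Big).$$
For small $n$, direct evaluation gives:

| $n$ | 4 | 5 | 6 | 7 |
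|---|---|---|---|---|
| $L_n\le$ | 1.334 | 1.625 | 1.904 | 2.178 |
| $c\ge$ | 1.375 | 1.657 | 1.946 | 2.238 |

For larger $n$, the midpoint and trapezoid rules for the convex function $1/x$ give
$$\ln\frac n{n-2}\ge\frac2{n-1},\qquad m\ln\Big(1+\frac1m\Big)\le1-\frac1{2(m+1)} .$$
These imply, respectively,
$$c\ge\frac n2(1-3\mathrm e^{-2})+\mathrm e^{-2}>0.2969n+0.135,\qquad L_n\le n-\frac{2n-1}{\mathrm e}<0.2643n+0.368 .$$
So $L_n<c$ for all $n\ge8$. ∎

### 4.6 A Bound for the Low Price Levels

**Claim 8.** *If $b$ is critical and $\alpha\le y\le1$, then*
$$g(y\mathbf 1\vee b)-h(y)\le\sum_ip_i(b)\,(b_i-y)^+ .$$

*Proof.* Both sides vanish at $y=1$, so let $y<1$. Note that $\rho(y\mathbf 1)\ge1$.

First suppose that $\kappa(b)=0$. By (4) at $y\mathbf 1$, and since $h'(y)\le c$, the left side is at most $\frac cn\sum_i(b_i-y)^+$. Both $p_i(b)$ and $(1-y/b_i)^+$ are ordered like the $b_i$. Chebyshev's sum inequality with weights $b_i$, followed by Claim 6, gives
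$$\sum_ip_i(b)(b_i-y)^+\ge\frac{\sum_ib_ip_i(b)}{\sum_ib_i}\sum_i(b_i-y)^+\ge\frac cn\sum_i(b_i-y)^+ .$$

Now suppose that $\rho(b)=1$, and use the notation of Claim 5 with $m=n-2\ge2$. We pass from $y\mathbf 1$ to $y\mathbf 1\vee b$ in two steps, and apply (4) to each.

The first step raises coordinates 1 and 2, starting from slopes $h'(y)/n$. By AM–GM,
$$p_1(b)=p_2(b)=\frac1{Z_V}\ge\Big(\frac m{m+1}\Big)^m=\max_{0\le x\le 1}\frac{h'(x)}n .$$
So this step is paid for by the terms $i=1,2$.

The second step raises the coordinates $k\in V$ with $b_k>y$. If there are any, it starts at $b'=(b_1,b_2,y,\dots,y)$, and it suffices to show that $p_k(b')\le p_k(b)$ for each such $k$.

Let $r=y/(1-y)$. Then $r\ge1/m$ and $r_k>r$, so $1-r_k\le(m-1)r$. Since $R\ge1$, the function
$$\omega(s)=(R+s)\Big(1+\frac s{m-1}\Big)^{-(m-1)}$$
is nonincreasing for $s\ge0$. By (3) and AM–GM,
$$(1+r_1)(1+r_2)\,p_k(b)\ge\omega(1-r_k)\ge\omega((m-1)r)=(1+r_1)(1+r_2)\,p_k(b').\qquad ∎$$

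### 4.7 Putting the Bounds Together

*Proof of Theorem 1.* Fix $0<\varepsilon<1-\alpha$. Multiply $v$ and each $x_i$ by independent coins that equal $1$ with probability $1-\varepsilon$ and $0$ otherwise. This preserves (1) and independence, and it multiplies $\bar F$ and $a(t)$ by $1-\varepsilon$. Both $\mathrm{rev}$ and $\mathrm{rev}^*$ change by $O(\varepsilon)$, since $g$ and $\bar h$ are Lipschitz. It therefore suffices to prove the theorem when $a(t)\le(1-\varepsilon)\mathbf 1$ for all $t$.

Add $0$ and $(1-\varepsilon)\mathbf 1$ to the chain $a(t)$, take the closure, and bridge the gaps by segments. This gives a continuous increasing path from $0$ to $(1-\varepsilon)\mathbf 1$. At its start $\rho=0$, and at its end $\rho\ge1$ and $\kappa\ge0$. Let $b$ be the first point of the path with $\rho\ge1$ and $\kappa\ge0$. Then $b$ is critical, and each $a(t)$ satisfies $a(t)\le b$ or $a(t)\ge b$.

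Put $p=p(b)$ and $\kappa=\kappa(b)$. Take $\lambda$ from Claim 7, and let $\nu=\lambda-p\ge0$. Define
$$f(a)=g(a\vee b)-p\cdot(b-a)^+-(\kappa-\nu\cdot a)^+ .$$
We verify three properties of this Lipschitz function.

*It has diminishing returns.* The derivative of the first two terms in $a_i$ is $p_i(b)$ when $a_i<b_i$. When $a_i>b_i$, it is $p_i(a\vee b)$, which is nonincreasing in $a$ and at most $p_i(b)$. The last term is a concave function of a linear form with nonnegative coefficients.

*It dominates $g$ on the chain.* If $a\ge b$, then $\nu\cdot a\ge\nu\cdot b\ge g(b)-p\cdot b=\kappa$, so $f(a)=g(a)$. If $a\le b$, then
$$f(a)=\min\{\kappa+p\cdot a,\ \lambda\cdot a\}\ge g(a)$$
by Claims 4 and 7. This formula also shows that $f(0)=0$.

*It lies below $\bar h$ on the diagonal.* By (4), for every $a$,
$$f(a)\le g(b)+p\cdot(a-b)-\kappa+\nu\cdot a=\lambda\cdot a. \tag{9}$$
Hence $f(y\mathbf 1)\le cy$, which handles $y\le\alpha$. For $y\ge\alpha$, Claim 8 gives $f(y\mathbf 1)\le h(y)$.

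Claim 3 now yields
$$\mathrm{rev}=\int_0^\infty g(a(t))\,dt\le\int_0^\infty f(a(t))\,dt\le\int_0^\infty f(\bar F(t)\mathbf 1)\,dt\le\int_0^\infty\bar h(\bar F(t))\,dt=\mathrm{rev}^*.\qquad ∎$$

### 4.8 A Bound on Order Statistics

The construction of $f$ did not use (1), so it applies to any independent bids.

**Corollary 9.** *If $x_1,\dots,x_n$ are independent and nonnegative with means at most $\mu$, then $\mathbb E[\operatorname{max2}_ix_i]\le c\mu$. The constant $c$ is best possible.*

*Proof.* After the same reduction, (9) gives $g(a(t))\le\lambda\cdot a(t)$. Integrating gives the bound $\mu\sum_i\lambda_i\le c\mu$. Equality holds when each $x_i$ equals $\mu/\alpha$ with probability $\alpha$, and $0$ otherwise. ∎

## 5 Uniqueness of the Optimal Bids

The tie in Observation 2 relies on an atom of $F$.

**Theorem 10.** *If $F$ is atomless and a scheme earns $\mathrm{rev}^*$, then every $x_i$ is distributed as under top pooling.*

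*Proof.* We first locate the border. Let $b^\varepsilon$ and $\lambda^\varepsilon$ be the vectors constructed in the proof of Theorem 1. Using (9) for $t\ge\theta$, that proof shows that
$$\mathrm{rev}^*-\mathrm{rev}+O(\varepsilon)\ \ge\ \Big(c-\sum_i\lambda^\varepsilon_i\Big)(1-\varepsilon)\int_\theta^\infty\bar F .$$
The integral is positive, since $\bar F$ is continuous and $\bar F(\theta)=\alpha$. So $\sum_i\lambda_i^\varepsilon\to c$ as $\varepsilon\to0$. By Claim 7, for small $\varepsilon$ we have $b^\varepsilon\in K$ and $\lambda^\varepsilon=p(b^\varepsilon)$. By Claim 6, $b^\varepsilon\to\alpha\mathbf 1$.

Hence every $a(t)$ is comparable with $\alpha\mathbf 1$. We may therefore run the proof of Theorem 1 on the original scheme with $b=\alpha\mathbf 1$ and $\lambda=\frac cn\mathbf 1$. Every inequality in its final display must be tight.

*Levels below $\theta$.* Let $J(t)=\mathbb E(v-t)^+$ and $J_i(t)=\mathbb E(x_i-t)^+$, so that $J_i\le J$ by (1). In Claim 3, replace coordinate $i$ last. Then $w(t)=\bar h'(\bar F(t))/n$, and tightness gives
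$$0=\mathbb EW(v)-\mathbb EW(x_i)=\int(J-J_i)\,dw .$$
Since $\bar h'$ is strictly decreasing on $[\alpha,1]$, it follows that $J_i=J$ on the support $\Sigma$ of the restriction of $F$ to $[0,\theta]$. Note that $\theta\in\Sigma$.

At each positive point of $\Sigma$, the convex function $J_i$ touches the differentiable function $J$ from below, so the two share a tangent. On the gaps of $\Sigma$ in $[0,\theta]$, the function $J$ coincides with such a tangent. Thus $J_i=J$ on all of $[0,\theta]$. This gives
$$a_i=\bar F\ \text{ on }[0,\theta],\qquad \int_\theta^\infty a_i=J(\theta).$$

*Levels above $\theta$.* Here $a(t)\le\alpha\mathbf 1$. Tightness says that $G(a)=\frac cn\sum_ia_i-g(a)$ vanishes at $a(t)$ for almost every $t\ge\theta$.

Let $G_k$ be the value of $G$ at a vertex of $[0,\alpha]^n$ with $k$ nonzero coordinates. Then $G_0=G_n=0$, and
$$G_{k+1}-G_k=\alpha(\pi_{n-1}-\pi_k),\qquad \pi_k=k\alpha(1-\alpha)^{k-1}.$$
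The sequence $\pi_k$ is unimodal, with $\pi_0=0$ and $\pi_{n-2}>\pi_{n-1}$, the latter because $\alpha>1/(n-1)$. Hence $G_{n-1}=0$, and $G_k>0$ for $1\le k\le n-2$. As $G$ is affine in each coordinate, its only zeros in $[0,\alpha]^n$ are the origin and the points with at least $n-1$ coordinates equal to $\alpha$.

Since $a(t)$ is monotone, it follows that $n-1$ of the functions $a_i$ equal $\alpha$ up to a common level $T$, and that all $n$ vanish beyond $T$. The remaining function is at most $\alpha$ and has the same integral $J(\theta)$ over $[\theta,T)$, so it also equals $\alpha$ there. Finally $T=\theta+J(\theta)/\alpha=x^*$. ∎

## 6 Discussion and Open Problems

We have shown that an auctioneer running a 2nd price auction among i.i.d. bidders loses nothing by applying one disclosure rule to all of them. This contrasts with the setting in which she also designs the auction [BP07]. The optimal rule has the shape that Miltersen and Sheffet found for known valuations: it splits signals where competition protects the price, and it pools in order to tie the highest bids.

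We end with three questions.

- Is a symmetric scheme optimal when $k$ units are sold at the $(k+1)$st highest bid? Claim 3 applies unchanged, but our bounds at critical points are specific to the second highest bid.
- What is the optimal scheme when the bidders have different value distributions, and can it be computed in polynomial time?
- For which reserve prices, if any, does asymmetric disclosure earn strictly more?

## References

[BHM+22] D. Bergemann, T. Heumann, S. Morris, C. Sorokin and E. Winter. Optimal information disclosure in classic auctions. *American Economic Review: Insights*, 4(3):371–388, 2022.

[BP07] D. Bergemann and M. Pesendorfer. Information structures in optimal auctions. *Journal of Economic Theory*, 137:580–609, 2007.

[CLW24] Y. Cai, Y. Li and J. Wu. Algorithmic information disclosure in optimal auctions. arXiv:2403.08145, 2024.

[EFG+12] Y. Emek, M. Feldman, I. Gamzu, R. Paes Leme and M. Tennenholtz. Signaling schemes for revenue maximization. arXiv:1202.1590, 2012.

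[FL54] K. Fan and G. G. Lorentz. An integral inequality. *American Mathematical Monthly*, 61:626–631, 1954.

[Hoe56] W. Hoeffding. On the distribution of the number of successes in independent trials. *Annals of Mathematical Statistics*, 27:713–721, 1956.

[LTWZ26] B. Liu, W. Tang, Z. Wang and S. Zhang. Private private information in second-price auction. arXiv:2604.24530, 2026.

[Mor53] S. Moriguti. A modification of Schwarz's inequality with applications to distributions. *Annals of Mathematical Statistics*, 24:107–113, 1953.

[MS12] P. B. Miltersen and O. Sheffet. Send mixed signals – earn more, work less. arXiv:1202.1483, 2012.

[Pap97] N. Papadatos. Exact bounds for the expectations of order statistics from non-negative populations. *Annals of the Institute of Statistical Mathematics*, 49:727–736, 1997.

[Pap18] N. Papadatos. Optimal moment inequalities for order statistics from nonnegative random variables. arXiv:1806.05095, 2018.

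[Sor26] C. Sorokin. Two-sided plausibility constraints in persuasion. arXiv:2610.13702, 2026.

[Tia26] G. Tian. Optimal information disclosure in classic auctions revisited: endogenous information acquisition and costly verification. arXiv:2610.38263, 2026.
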